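\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Spheres, cones and catenoids]{Spheres, cones and catenoids in the nonlocal free boundary problem}
\author{Claude}
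\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary $s$-minimal surfaces of Badran, Dipierro and Valdinoci for every $s\in(0,1)$. We construct infinitely many of them in the ball that do not meet its boundary, and we extend the volume constraint to a sharp family of moment identities. We prove that a cone is a solution in the ball if and only if it bisects every ball centred on its boundary. This settles the conjecture of those authors on Lawson cones and classifies the conical solutions in dimensions two and three. We also show that, in dimension at least three, no fractional catenoid is a solution in any ball, and we obtain the Euler--Lagrange equations without a transversality assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Free boundaries for the fractional perimeter}
A soap film whose edge may slide along the wall of a vessel has zero mean curvature and reaches the wall at a right angle. Such surfaces have been studied since Courant~\cite{Cou}, and the ball is the basic test case. There the classical theory starts from three facts: every solution touches the sphere, every minimal cone with vertex at the centre is a solution, and so is a suitably scaled catenoid.

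Badran, Dipierro and Valdinoci~\cite{BDV} posed the same problem for the fractional perimeter of Caffarelli, Roquejoffre and Savin~\cite{CRS}. They showed that the analogue of the first fact fails for $s$ near~$0$, and that the analogues of the other two fail in~$\R^3$ for $s$ near~$1$. To our knowledge these ranges have not been enlarged since. In this article we show that all three facts fail for every $s\in(0,1)$, and we characterise the cones which are solutions.
\medskip

Throughout, $n\ge2$, $s\in(0,1)$, $K(z)\coloneqq|z|^{-n-s}$, and $\Omega\subset\R^n$ is a nonempty bounded open set of class~$C^1$. Omitting normalising constants, we put
\[
L(F,G)\coloneqq\int_F\int_GK(x-y)\,dy\,dx,\qquad
\Per_s(E;\Omega)\coloneqq L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega).
\]
For a measurable set $E$ we write $f=f_E\coloneqq\chi_{E^c}-\chi_E$. We denote by $\partial E$ the set of points having no neighbourhood in which $f$ is a.e.\ constant. For regular sets this is the usual boundary.

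\begin{definition}[{\cite[Definition~1.1]{BDV}}]
A set $E$ with $\Per_s(E;\Omega)<\infty$ is a \emph{free boundary $s$-minimal surface} in $\Omega$ if
\[
\delta\Per_s(E;\Omega)[\X]\coloneqq\frac{d}{dt}\Big|_{t=0}\Per_s(\Phi_t(E);\Omega)=0
\]
for every $\X\in C_c^\infty(\R^n,\R^n)$ tangent to $\partial\Omega$, where $\Phi_t$ is the flow of $\X$.
\end{definition}

\subsection{The Euler--Lagrange equations without transversality}
The equations of the problem are
\begin{align}
\H_E(x)&\coloneqq\operatorname{p.v.}\int_{\R^n}f(y)K(x-y)\,dy=0&&\text{for all }x\in\partial E\cap\Omega,\label{eq:H}\\
\A_{E,\Omega}(x)&\coloneqq\int_\Omega f(y)K(x-y)\,dy=0&&\text{for all }x\in\partial E\setminus\overline\Omega.\label{eq:A}
\end{align}
In~\cite[Theorem~1.2]{BDV} they are derived, for a class of kernels containing $K$, when $E$ is of class $C^{1,\alpha}$ and meets $\partial\Omega$ uniformly transversally. For the kernel $K$, transversality can be dropped, and~\eqref{eq:A} requires no regularity.

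\begin{theorem}\label{thm:EL}
\textup{(i)} Every free boundary $s$-minimal surface in $\Omega$ satisfies~\eqref{eq:A}.

\textup{(ii)} Let $E$ be locally of class $C^{1,\alpha}$, with $\alpha\in(s,1]$. Then $E$ is a free boundary $s$-minimal surface in $\Omega$ if and only if~\eqref{eq:H} and~\eqref{eq:A} hold.
\end{theorem}

We prove Theorem~\ref{thm:EL} in Section~\ref{sec:EL}.

\subsection{Solutions that avoid the boundary, for every $s$}
By~\cite[Theorem~1.7]{BDV}, for sufficiently small $s$ some annulus $B_{r_2}\setminus B_{r_1}$ with $r_1<1<r_2$ is a solution in $B_1$. In fact, such an annulus exists for every $s$, is unique, and is the first member of an infinite family.

\begin{theorem}\label{thm:radial}
For every $s\in(0,1)$ and every integer $k\ge1$ there exist $l\in\{1,\dots,k\}$, radii
\[
0<r_1<\dots<r_k<1<r_{k+1}<\dots<r_{k+l},
\]
and a free boundary $s$-minimal surface $E$ in $B_1$ with $\partial E=\partial B_{r_1}\cup\dots\cup\partial B_{r_{k+l}}$. For $k=1$, the radii $r_1,r_2$ are uniquely determined by $n$ and $s$.
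\end{theorem}

The proof, in Section~\ref{sec:radial}, minimises the energy outside the ball and then maximises over the inner radii. Maximisation over radii, with insertion of a small ball to exclude degeneration, also appears in the work of Gambicchia, Novaga and Talluri~\cite{GNT}. In their finite configurations the outermost sphere is fixed and satisfies no equation, and condition~\eqref{eq:A} is absent.

\subsection{From the volume condition to moment conditions}
If $\partial E$ is unbounded, a solution satisfies $|E\cap\Omega|=|E^c\cap\Omega|$, see~\cite[Theorem~1.8]{BDV}. Further identities are dictated by the shape of $E$ at infinity. Let $\partial_\infty E\subset\s^{n-1}$ be the set of limits of $x_j/|x_j|$ with $x_j\in\partial E$ and $|x_j|\to\infty$. Let $d(E)$ be the least degree of a nonzero homogeneous polynomial vanishing on $\partial_\infty E$, or $+\infty$ if there is none.

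\begin{theorem}\label{thm:moments}
Let $E$ be a free boundary $s$-minimal surface in $\Omega$. Then $d(E)<\infty$ and
\begin{equation}\label{eq:moments}
\int_{E\cap\Omega}q=\int_{E^c\cap\Omega}q\qquad\text{for every polynomial $q$ of degree less than $d(E)$.}
\end{equation}
Moreover, as $R\to\infty$, the sets $E/R$ converge in $L^1_{\rm loc}$ to a cone whose boundary lies in the zero set of a nonzero homogeneous polynomial.
\end{theorem}

Since $d(E)\ge1$ exactly when $\partial E$ is unbounded, the volume condition is the case $q=1$. The proof is in Section~\ref{sec:moments}. It uses only~\eqref{eq:A}, and no regularity of $\Omega$.

\begin{example}
The range of degrees in~\eqref{eq:moments} is optimal. For $d\ge1$ let $q\coloneqq\operatorname{Im}(x_1+ix_2)^d$ and $E\coloneqq\{q>0\}$. This is a solution in $B_1$, by reflection symmetry and Theorem~\ref{thm:cones} below. Its boundary consists of $d$ hyperplanes, so $d(E)=d$, while $\int_{E\cap B_1}q>0>\int_{E^c\cap B_1}q$.
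\end{example}

\subsection{Free boundary cones}
By a \emph{cone} we mean a measurable set $E$, invariant under dilations about the origin, such that $E$ and $E^c$ both have positive measure. For cones the problem does not depend on $s$.

\begin{theorem}\label{thm:cones}
For a cone $E\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is a free boundary $s$-minimal surface in $B_1$ for some $s\in(0,1)$.
\item[(b)] $E$ is a free boundary $s$-minimal surface in $B_1$ for every $s\in(0,1)$.
\item[(c)] $|E\cap B_r(x)|=\frac12|B_r|$ for all $x\in\partial E$ and all $r>0$.
\item[(d)] For every $k\ge0$, the projection of $f|_{\s^{n-1}}$ onto the spherical harmonics of degree $k$ vanishes on $\partial E\cap\s^{n-1}$.
\end{enumerate}
\end{theorem}

Sets satisfying (c) are called uniformly dense and have been studied in connection with the heat equation, see~\cite{MPS,BS}. The link between vanishing spherical means, harmonic polynomials and reflections is familiar from integral geometry~\cite{AQ}. The new point is that the free boundary condition for one ball and one exponent forces (c).

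Recall the Lawson cones
\[
C^{\ell,m}(\alpha)\coloneqq\{(u,v)\in\R^\ell\times\R^m:|u|<\alpha|v|\}.
\]
For each $\ell,m,s$, exactly one of them is $s$-minimal~\cite{DPW}; see~\cite{GQWZ} for their stability. The next result proves the conjecture in~\cite[Remark~1.11]{BDV}. Of the $s$-minimal Lawson cones, \cite[Corollary~1.10]{BDV} excluded the one in $\R^3$, for $s$ near~$1$.

\begin{corollary}\label{cor:Lawson}
Let $\ell,m\ge1$, $\alpha>0$ and $s\in(0,1)$. Then $C^{\ell,m}(\alpha)$ is a free boundary $s$-minimal surface in a ball $B$ if and only if $\ell=m$, $\alpha=1$ and $B$ is centred at the origin.
\end{corollary}

Two further classes of cones can be classified. A \emph{Cartan--M\"unzner polynomial} is a homogeneous polynomial $V$ of degree $g\ge1$, not constant on $\s^{n-1}$, such that for some $\kappa\in\R$
\begin{equation}\label{eq:CM}
|\nabla V|^2=g^2|x|^{2g-2},\qquad\Delta V=\kappa|x|^{g-2}.
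\end{equation}
Every isoparametric hypersurface of the sphere is a level set of such a polynomial, and $\kappa=0$ means that its principal curvatures have equal multiplicities~\cite{Mun}. A \emph{Coxeter cone} is a set $\{\prod_i(a_i\cdot x)>0\}$, where the $a_i^\perp$ form a finite nonempty family of distinct hyperplanes which is invariant under the reflection in each of its members.

\begin{corollary}\label{cor:class}
Let $s\in(0,1)$.

\textup{(i)} Let $V$ be a Cartan--M\"unzner polynomial and $\tau\in(-1,1)$. The cone $\{V>\tau|x|^g\}$ is a free boundary $s$-minimal surface in $B_1$ if and only if $\kappa=\tau=0$.

\textup{(ii)} If $n\in\{2,3\}$, a cone is a free boundary $s$-minimal surface in $B_1$ if and only if it is a Coxeter cone, up to a null set.
\end{corollary}

Theorem~\ref{thm:cones} and its corollaries are proved in Section~\ref{sec:cones}.

\subsection{Fractional catenoids}
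For $n=3$ and $s$ near $1$, D\'avila, del Pino and Wei~\cite{DPW} constructed an $s$-minimal catenoid and a two-sheeted $s$-minimal surface of revolution. In~\cite[Corollary~1.10]{BDV}, the asymptotics of the former as $s\nearrow1$ are used to show that it is not a solution in balls centred at the origin. Our last result needs no asymptotics. We write $x=(x',x_n)\in\R^{n-1}\times\R$.

\begin{theorem}\label{thm:cat}
Let $n\ge3$ and $s\in(0,1)$. Let $E$ be an open set, locally of class $C^3$, with $\H_E=0$ on $\partial E$. Assume that, outside a bounded set, $E$ coincides with $\{|x_n|<\varphi(|x'|)\}$ for some continuous $\varphi\colon[0,\infty)\to(0,\infty)$.

Then $E$ is not a free boundary $s$-minimal surface in any ball.
\end{theorem}

This covers both surfaces of~\cite{DPW}, which are smooth by the bootstrap argument of~\cite{BFV}. The proof, in Section~\ref{sec:cat}, uses second moments: they force the ends to open more widely than $s$-minimality allows.

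We do not know whether hyperplanes are the only smooth entire $s$-minimal hypersurfaces that solve the free boundary problem in a ball. Uniqueness in Theorem~\ref{thm:radial} for $k\ge2$ also remains open.

\section{The first variation and proof of Theorem~\ref{thm:EL}}\label{sec:EL}

As in~\cite[Theorem~6.1]{FFMMM} and~\cite{BDV}, we regularise the kernel. Fix a smooth, radially nonincreasing function $K_1$ with $0<K_1\le K$ and $K_1=K$ outside $B_1$. Put $K_\delta(z)\coloneqq\delta^{-n-s}K_1(z/\delta)$, so that
\begin{equation}\label{eq:Kd}
K_\delta\le K,\qquad|z|\,|\nabla K_\delta(z)|\le CK(z),\qquad K_\delta=K\text{ outside }B_\delta.
\end{equation}
Let $\H^\delta\coloneqq K_\delta*f$ and $\A^\delta\coloneqq K_\delta*(f\chi_\Omega)$. If $E$ is locally of class $C^{1,\alpha}$ with $\alpha>s$, comparison with the tangent half-space in $B_\delta(x)$ gives
\begin{equation}\label{eq:Hd}
|\H_E-\H^\delta|\le C\delta^{\alpha-s}\quad\text{locally uniformly on }\partial E.
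\end{equation}

\begin{lemma}\label{lem:var}
Let $E$ have locally finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu$. For every $\X\in C_c^\infty(\R^n,\R^n)$ tangent to $\partial\Omega$,
\[
\delta\Per_s(E;\Omega)[\X]=\lim_{\delta\searrow0}\left(\int_{\partial^*E\cap\Omega}\H^\delta\,\X\cdot\nu\,d\mathscr H^{n-1}+\int_{\partial^*E\setminus\overline\Omega}\A^\delta\,\X\cdot\nu\,d\mathscr H^{n-1}\right).
\]
\end{lemma}

\begin{proof}
We have $\Per_s(E;\Omega)<\infty$, because $BV_{\rm loc}\subset W^{s,1}_{\rm loc}$. Let $Q\coloneqq\R^{2n}\setminus(\Omega^c\times\Omega^c)$ and $J_t\coloneqq\det D\Phi_t$. Since $\Phi_t$ preserves $\Omega$,
\[
\Per_s(\Phi_t(E);\Omega)=\frac14\iint_Q\big(1-f(x)f(y)\big)K\big(\Phi_t(x)-\Phi_t(y)\big)J_t(x)J_t(y)\,dx\,dy.
\]
For $|t|\le1$ the $t$-derivative of the integrand is bounded by the integrable function $C(1-f(x)f(y))K(x-y)$. Hence $\delta\Per_s(E;\Omega)[\X]=\frac14\iint_Q(1-f(x)f(y))\,T[K]$, where
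\[
T[K]\coloneqq\nabla K(x-y)\cdot(\X(x)-\X(y))+K(x-y)\big(\div\X(x)+\div\X(y)\big).
\]
By~\eqref{eq:Kd} and dominated convergence, this is the limit of the same integral with $T[K_\delta]$. By symmetry in $x$ and $y$, the latter equals
\[
\frac12\iint_Q\big(1-f(x)f(y)\big)\div_x\big(K_\delta(x-y)\X(x)\big)\,dx\,dy.
\]
Write $1-f(x)f(y)=(1-f(y))+2\chi_E(x)f(y)$. For fixed $y$, the variable $x$ ranges over $\R^n$ or over $\Omega$, so the first summand contributes zero by tangency. The second gives
\[
\int_{E\cap\Omega}\div(\H^\delta\X)+\int_{E\setminus\overline\Omega}\div(\A^\delta\X).
\]
We conclude by the Gauss--Green formula for $\chi_E$ in $\Omega$ and in $\overline\Omega^c$. The trace terms on $\partial\Omega$ vanish, again by tangency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
(i) The function $\A\coloneqq\A_{E,\Omega}$ is smooth in $\overline\Omega^c$. If $\X$ is supported there, then
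\[
\Per_s(\Phi_t(E);\Omega)-\Per_s(E;\Omega)=\int(\chi_{\Phi_t(E)}-\chi_E)\A,
\]
so $\int_E\div(\A\X)=0$. Taking $\X=Y/\A$, we obtain $\int_E\div Y=0$ for every smooth field $Y$ with compact support in $\{\A\ne0\}$. Thus $\chi_E$ is locally a.e.\ constant in this open set, which is~\eqref{eq:A}.

(ii) Necessity follows from (i), and from Lemma~\ref{lem:var} and~\eqref{eq:Hd} with $\X$ supported in $\Omega$. Conversely, assume~\eqref{eq:H} and~\eqref{eq:A}, and let $\Sigma\coloneqq\partial E\setminus\overline\Omega$.

We claim that at every $p\in\overline\Sigma\cap\partial\Omega$ the outer normals $\nu$ of $E$ and $e$ of $\Omega$ are orthogonal. We use a blow-up, as in~\cite[Section~6]{BDV}. Take $\Sigma\ni x_j\to p$ and let $d_j\coloneqq\dist(x_j,\Omega)$. The sets $(E-x_j)/d_j$ and $(\Omega-x_j)/d_j$ converge locally in measure to $\{z\cdot\nu<0\}$ and $\{z\cdot e<-1\}$, and the rescaled domains avoid $B_1$. Therefore
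\[
0=\lim_jd_j^s\A(x_j)=\int_{\{z\cdot e<-1\}}\sign(z\cdot\nu)K(z)\,dz
=\frac1s\int_{\s^{n-1}\cap\{\theta\cdot\nu>0\}}\big((\theta\cdot e)_-^s-(\theta^*\cdot e)_-^s\big)\,d\theta,
\]
where $\theta^*\coloneqq\theta-2(\theta\cdot\nu)\nu$. If $\nu\cdot e\ne0$, the last integrand has one sign and does not vanish identically. This proves the claim.

Near such a point $p$ there are thus $C^1$ coordinates in which $\Omega=\{x_1<0\}$ and $\partial E=\{x_n=0\}$. Since $s<1$ and $\overline\Sigma\cap\partial\Omega$ is compact, $\dist(\cdot,\Omega)^{-s}$ is integrable on bounded subsets of $\Sigma$. On $\Sigma$ we have $|\A^\delta|\le C\dist(\cdot,\Omega)^{-s}$ and $\A^\delta\to\A=0$ pointwise. Hence the second integral in Lemma~\ref{lem:var} tends to zero. So does the first, by~\eqref{eq:H} and~\eqref{eq:Hd}.
\end{proof}

\section{Concentric spheres and proof of Theorem~\ref{thm:radial}}\label{sec:radial}

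We shall use the classical expansion, locally uniform in $\{|y|<|x|\}$,
\begin{equation}\label{eq:Geg}
K(x-y)=\sum_{j\ge0}\frac{(-y\cdot\nabla)^jK(x)}{j!}=\sum_{j\ge0}\frac{|y|^j}{|x|^{n+s+j}}\,C_j\Big(\frac{x\cdot y}{|x||y|}\Big).
\end{equation}
Here $C_j$ is the Gegenbauer polynomial of index $(n+s)/2$. It has degree exactly $j$ and the parity of $j$.

In this section $B\coloneqq B_1$. For $F\subset B$ let $u_F\coloneqq\A_{F,B}$, which is integrable on $B^c$. For $r$ in the simplex $S_k\coloneqq\{0\le r_1\le\dots\le r_k\le1\}$, let $F_r\coloneqq B_{r_1}\triangle\cdots\triangle B_{r_k}$, where $\triangle$ is the symmetric difference.

\begin{lemma}\label{lem:zeros}
Let $r$ be an interior point of $S_k$. Then $u(\rho)\coloneqq u_{F_r}(\rho e_1)$ tends to $+\infty$ as $\rho\searrow1$ and has at most $k$ zeros in $(1,\infty)$.
\end{lemma}

\begin{proof}
As $\rho\searrow1$, the shell $B\setminus B_{r_k}$ contributes at least $c(\rho-1)^{-s}$ to $u$, while the contribution of $B_{r_k}$ stays bounded.

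By~\eqref{eq:Geg}, $\int_{\s^{n-1}}K(e_1-t\theta)\,d\theta=\sum_ja_jt^{2j}$ for $|t|<1$. By Pizzetti's formula for spherical means, $a_j$ is a positive multiple of $\Delta^jK(e_1)$. Since $\Delta|x|^{-p}=p(p+2-n)|x|^{-p-2}$, all $a_j$ are positive. Integrating in the radial variable, we get
\[
\rho^{n+s}u(\rho)=\sum_{j\ge0}\frac{a_j\,\psi(n+2j)}{n+2j}\,\rho^{-2j},\qquad\psi(z)\coloneqq1-2\sum_{i=1}^k(-1)^{k-i}r_i^z.
\]
The function $\psi$ is a combination of $k+1$ distinct exponentials, so it has at most $k$ real zeros. The coefficients of the series are therefore not all zero and change sign at most $k$ times. By Descartes' rule for power series~\cite[Part~V, Chapter~1]{PS}, the number of positive zeros within the interval of convergence is at most the number of these sign changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
\emph{Step 1: a reduced energy.} If $E\cap B=F$, then
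\begin{equation}\label{eq:split}
\Per_s(E;B)=\Per_s(F;B)+\int_{E\setminus B}u_F.
\end{equation}
Hence $J(F)\coloneqq\min\{\Per_s(E;B):E\cap B=F\}$ is attained at $F\cup\{|x|>1:u_F(x)<0\}$. Passing to complements gives $J(B\setminus F)=J(F)$.

For $G\subset B$ we have $|\Per_s(E\triangle G;B)-\Per_s(E;B)|\le L(G,G^c)$, and so $|J(F\triangle G)-J(F)|\le L(G,G^c)$. If $G$ is a shell of width $h$, then $L(G,G^c)\le C\int_G\dist(x,G^c)^{-s}\,dx\le Ch^{1-s}$. Thus $r\mapsto J(F_r)$ is continuous on $S_k$. Call its maximum $M_k$, and let $M_0\coloneqq J(\varnothing)=0$.

\emph{Step 2: maximisers are interior.} Let $F$ realise $M_{k-1}$, and choose $\varrho\in(0,1)$ such that $f_F$ is constant in $B_\varrho$. For $\varepsilon<\varrho/2$ and every $E$ with $E\cap B=F$,
\[
\Per_s(E\triangle B_\varepsilon;B)-\Per_s(E;B)\ge L(B_\varepsilon,B_\varepsilon^c)-2L(B_\varepsilon,B_\varrho^c)\ge c\varepsilon^{n-s}-C_\varrho\varepsilon^n.
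\]
For small $\varepsilon$ this yields $M_k\ge J(F\triangle B_\varepsilon)>M_{k-1}$. If $r\in\partial S_k$, then $F_r$ or $B\setminus F_r$ can be described with $k-1$ radii, so $J(F_r)\le M_{k-1}$. Hence $M_k$ is attained at an interior point $r^*$.

\emph{Step 3: the equations.} Write $u_r\coloneqq u_{F_r}$, $u_*\coloneqq u_{r^*}$ and
\[
E_r\coloneqq F_r\cup\{|x|>1:u_*(x)<0\},\qquad E\coloneqq E_{r^*}.
\]
By Lemma~\ref{lem:zeros}, $E$ avoids a neighbourhood of $\partial B$. Its boundary consists of the $k$ inner spheres and of $l\le k$ outer spheres on which $u_*=0$. In particular~\eqref{eq:A} holds.

If $h\coloneqq|r-r^*|$ is small, then $|u_r-u_*|\le Ch|x|^{-n-s}$ for $|x|>1$, because $r_k^*<1$. Where exactly one of $u_r,u_*$ is negative, we have $|u_r|+|u_*|=|u_r-u_*|$. So~\eqref{eq:split} gives
\[
\Per_s(E_r;B)-J(F_r)=\int_{B^c}\big(\chi_{\{u_*<0\}}-\chi_{\{u_r<0\}}\big)u_r\le Ch\int_{B^c\cap\{|u_*|\le Ch\}}\frac{dx}{|x|^{n+s}}=o(h),
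\]
since $\{u_*=0\}$ is a null set. As $J(F_r)\le M_k=\Per_s(E;B)$, we obtain
\begin{equation}\label{eq:oh}
\Per_s(E_r;B)\le\Per_s(E;B)+o(|r-r^*|).
\end{equation}
Now move only the $i$-th sphere, with a field equal to $x/|x|$ near it. By Lemma~\ref{lem:var} and~\eqref{eq:Hd}, the derivative of the energy exists and is a nonzero multiple of $\H_E(r_i^*e_1)$. By~\eqref{eq:oh} it vanishes. Thus~\eqref{eq:H} holds, and $E$ is a solution by Theorem~\ref{thm:EL}. Moreover $l\ge1$, since otherwise $E\subset B_{r_k^*}$ and $\H_E>0$ on $\partial B_{r_k^*}$.

\emph{Step 4: uniqueness for $k=1$.} Let $B_{r_2}\setminus B_{r_1}$ be a solution, with $0<r_1<1<r_2$. The function $R\mapsto\H_{B_R\setminus B_1}(e_1)$ is strictly decreasing, so~\eqref{eq:H} determines $R=r_2/r_1$. After scaling, \eqref{eq:A} becomes
\[
\int_{B_1}K(Re_1-y)\,dy=\int_{B_{1/r_1}\setminus B_1}K(Re_1-y)\,dy.
\]
The right-hand side is strictly monotone in $r_1$, which is therefore determined too.
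\end{proof}

\section{The moment conditions and proof of Theorem~\ref{thm:moments}}\label{sec:moments}

If $\Omega\subset B_{R_0}$, then~\eqref{eq:Geg} gives, for $\rho>R_0$ and $\theta\in\s^{n-1}$,
\begin{equation}\label{eq:exp}
\rho^{n+s}\A_{E,\Omega}(\rho\theta)=\sum_{j\ge0}\frac{P_j(\theta)}{\rho^j},\qquad P_j(\theta)\coloneqq\int_\Omega f(y)|y|^jC_j\Big(\theta\cdot\frac y{|y|}\Big)dy.
\end{equation}
By the parity of $C_j$, each $P_j$ extends to a homogeneous polynomial of degree $j$. With $N\coloneqq n+s+2$, we have $P_0=\int_\Omega f$ and
\begin{equation}\label{eq:P12}
P_1(\theta)=(n+s)\,\theta\cdot\int_\Omega f(y)\,y\,dy,\qquad P_2(\theta)=\frac{n+s}2\int_\Omega f(y)\big(N(\theta\cdot y)^2-|y|^2\big)dy.
\end{equation}

\begin{lemma}\label{lem:inj}
If $P_j\equiv0$, then $\int_\Omega fq=0$ for every homogeneous polynomial $q$ of degree $j$.
\end{lemma}

\begin{proof}
Let $p(\xi)\coloneqq\int_\Omega f(y)(y\cdot\xi)^j\,dy$. By~\eqref{eq:Geg} and homogeneity, $p(\nabla)K=0$ in $\R^n\setminus\{0\}$. The kernel $K$ extends to a homogeneous tempered distribution whose Fourier transform is a nonzero multiple of $|\xi|^s$. The distribution $p(\nabla)K$ is supported at the origin and is homogeneous of non-integer degree $-n-s-j$, so it vanishes. Hence $p(\xi)|\xi|^s\equiv0$ and $p\equiv0$. The coefficients of $p$ are positive multiples of the moments of order $j$ of $f\chi_\Omega$.
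\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Polynomials are dense in $L^2(\Omega)$ and $|f|=1$. By Lemma~\ref{lem:inj}, there is therefore a least $m$ with $P_m\not\equiv0$, and $\int_\Omega fq=0$ whenever $\deg q<m$. By~\eqref{eq:A} and~\eqref{eq:exp}, $P_m(x/|x|)=O(1/|x|)$ as $x\to\infty$ along $\partial E$. Thus
\begin{equation}\label{eq:infty}
\partial_\infty E\subset\{P_m=0\}.
\end{equation}
This gives $d(E)\le m$ and~\eqref{eq:moments}.

Let $U$ be a component of $\s^{n-1}\cap\{P_m\ne0\}$ and let $U'\Subset U$ be open and connected. For large $R$, the connected set $\{\rho\theta:\rho>R,\ \theta\in U'\}$ avoids $\partial E$, so $f$ is a.e.\ constant on it. The constant does not change when $U'$ is enlarged. Since $\{P_m=0\}$ is a null set, $E/R$ converges in $L^1_{\rm loc}$ to a union of components of $\{P_m\ne0\}$.
\end{proof}

\section{Cones and proofs of Theorem~\ref{thm:cones} and Corollaries~\ref{cor:Lawson} and~\ref{cor:class}}\label{sec:cones}

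For a cone $E$ let $\Gamma\coloneqq\partial E\cap\s^{n-1}$. This set is nonempty, since the sphere is connected. We denote by $f_k$ the projection in condition (d).

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Consider the condition
\begin{equation}\label{eq:star}
\int_{\s^{n-1}}f(\theta)\psi(x\cdot\theta)\,d\theta=0\quad\text{for all $x\in\Gamma$ and all bounded Borel $\psi$.}
\end{equation}
A finite signed measure on $[-1,1]$ is determined by its moments. So it suffices to check~\eqref{eq:star} for one polynomial $\psi$ of each degree. In particular (d) is equivalent to~\eqref{eq:star}, because $f_k(x)=\int_{\s^{n-1}}f(\theta)Z_k(x\cdot\theta)\,d\theta$ for a polynomial $Z_k$ of degree exactly $k$.

Assume (a) and let $x\in\Gamma$. By Theorem~\ref{thm:EL}(i), $\A_{E,B_1}(\rho x)=0$ for all $\rho>1$. Hence every coefficient in~\eqref{eq:exp} vanishes at $x$:
\[
0=P_j(x)=\frac1{n+j}\int_{\s^{n-1}}f(\theta)C_j(x\cdot\theta)\,d\theta\qquad\text{for all }j\ge0.
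\]
This gives~\eqref{eq:star}.

Assume (c) and let $x\in\Gamma$. By the layer cake formula, $\int f(y)e^{-|y-tx|^2}dy=0$ for $t>0$. So the entire function $t\mapsto\int f(y)e^{-|y|^2+2tx\cdot y}dy$ vanishes identically. Its Taylor coefficients give~\eqref{eq:star} for all monomials $\psi$.

Finally, assume~\eqref{eq:star}. Then $\int_{\partial B_\rho}f(y)w(|x-y|)\,d\mathscr H^{n-1}_y=0$ for all $x\in\partial E$, $\rho>0$ and bounded Borel $w$; for $x=0$ this is the case $\psi=1$. Integrating in $\rho$ we obtain (c), and also $\H^\delta=\A^\delta=0$ on $\partial E$, for $\Omega=B_1$ and all $s$ and $\delta$. By (d), $\partial E$ lies in the zero set of a nonzero polynomial, which has locally finite $\mathscr H^{n-1}$ measure. Hence $E$ has locally finite perimeter by Federer's criterion~\cite[4.5.11]{Fed}, and Lemma~\ref{lem:var} gives (b). Trivially, (b) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
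(i) We use the standard reduction of the Laplacian to functions of $V$. Put $\lambda_j\coloneqq gj(gj+n-2)$. On the sphere, \eqref{eq:CM} reads
\[
|\nabla_\s V|^2=g^2(1-V^2),\qquad\Delta_\s V=\kappa-\lambda_1V.
\]
So $V(\s^{n-1})=[-1,1]$, $\Gamma=\{V=\tau\}$ is a regular level set, and $\Delta_\s(p(V))=(\mathcal Lp)(V)$, where
\[
\mathcal Lp\coloneqq g^2(1-t^2)p''+(\kappa-\lambda_1t)p'.
\]
On polynomials, $\mathcal L$ is triangular with distinct diagonal entries $-\lambda_j$. Hence there is a unique monic $p_j$ of degree $j$ with $\mathcal Lp_j=-\lambda_jp_j$, and $p_j(V)$ is a spherical harmonic of degree $gj$. Being a function of $V$, $f$ lies in the closed span of the $p_j(V)$ in $L^2$. Its nonzero projections are therefore multiples of these functions. For $j\ge1$, the divergence theorem gives
\[
\int_{\s^{n-1}}f\,p_j(V)=-2\int_{\{V>\tau\}}p_j(V)=-\frac{2g\sqrt{1-\tau^2}\,\mathscr H^{n-2}(\Gamma)}{\lambda_j}\,p_j'(\tau).
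\]
Thus condition (d) is equivalent to
\begin{equation}\label{eq:pp}
\int_{\s^{n-1}}f=0\qquad\text{and}\qquad p_j(\tau)p_j'(\tau)=0\quad\text{for all }j\ge1.
\end{equation}

Suppose that~\eqref{eq:pp} holds. Since $p_1=t-\kappa/\lambda_1$, we get $\kappa=\lambda_1\tau$. The equation for $p_2$ becomes
\[
2g^2(1-t^2)-\lambda_1(t-\tau)p_2'(t)=-\lambda_2p_2(t).
\]
At $t=\tau$ it shows that $p_2(\tau)\ne0$, so $p_2'(\tau)=0$. Differentiating it at $t=\tau$ now gives $-4g^2\tau=0$. Hence $\tau=\kappa=0$.

Conversely, if $\tau=\kappa=0$, then $p_j$ has the parity of $j$, so $p_j(0)p_j'(0)=0$. Moreover, the odd powers of $V$ are combinations of the $p_j(V)$ with $j$ odd, and so have mean zero. The distribution of $V$ is thus symmetric, and $\int_{\s^{n-1}}f=0$.

(ii) For a Coxeter cone, the reflection in $a_i^\perp$ maps $\prod_{j\ne i}(a_j\cdot x)$ to a multiple of itself. The factor is $1$, as one sees by restricting to $a_i^\perp$. So this reflection exchanges the cone and its complement up to null sets, and (c) holds.

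Conversely, let $E$ satisfy (c) and (d), and choose $f_k\not\equiv0$. We claim that near a dense set of its points, $\partial E$ coincides with a hyperplane through the origin. For $n=2$ this is clear, as $\Gamma$ is finite. For $n=3$, a nonzero spherical harmonic has only finitely many singular zeros~\cite{Che}. Also, $\Gamma$ has no isolated points, because a punctured disc is connected. So the points $x\in\Gamma$ with $\nabla_\s f_k(x)\ne0$ are dense in $\Gamma$. Near such a point, $f$ is constant on each side of the smooth curve $\{f_k=0\}$ and the two constants differ, so $\partial E$ is smooth. At smooth points,
\[
|E\cap B_r(x)|=\tfrac12|B_r|-c\,H(x)\,r^4+o(r^4),
\]
where $c>0$ and $H$ is the classical mean curvature. By (c), $H=0$, so $\Gamma$ is locally an arc of a great circle. This proves the claim.

Let $\Pi$ be one of these hyperplanes. Each $f_j$, extended as a harmonic polynomial, vanishes on an open subset of $\Pi$, hence on $\Pi$, and is therefore odd with respect to $\Pi$. So $f$ is odd with respect to $\Pi$.

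Let $\mathcal P$ be the family of all hyperplanes through the origin with this last property. It is invariant under its own reflections. Its members lie in $\partial E\subset\{f_k=0\}$, so it is finite, say $\mathcal P=\{a_i^\perp\}$. By the claim, its union is $\partial E$. Thus $f$ is constant in each chamber and changes sign across each wall, that is, $f=\pm\sign\prod_i(a_i\cdot x)$.
\end{proof}

To treat balls with arbitrary centre we use reflections. Given a hyperplane $\Pi=\{x\cdot e=\mu\}$ with $|e|=1$, let $\Pi^+\coloneqq\{x\cdot e>\mu\}$, let $x^*$ be the mirror image of $x$, and let $f^*(x)\coloneqq f(x^*)$. We say that $E$ is \emph{ordered across} $\Pi$ if $f\ge f^*$ a.e.\ in $\Pi^+$ or $f\le f^*$ a.e.\ in $\Pi^+$. It is \emph{strictly ordered} if, in addition, no $x\in\partial E\setminus\Pi$ has $x^*\in\partial E$.

\begin{lemma}\label{lem:centre}
Let $B$ be a ball with $\int_Bf=0$ and $\int_Bf(y)\,y\,dy=0$. Then $E$ is not strictly ordered across any hyperplane through the centre of $B$.
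\end{lemma}

\begin{proof}
Suppose that it is. From
\[
0=\int_Bf(y)(y\cdot e-\mu)\,dy=\int_{B\cap\Pi^+}(f-f^*)(y)\,(y\cdot e-\mu)\,dy
\]
we get $f=f^*$ a.e.\ in $B$. So $\partial E\cap B$ is symmetric, and by strictness it lies in $\Pi$. Then $f$ is constant in each half of $B$, with the same value. This contradicts $\int_Bf=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lawson}]
Let $E=C^{\ell,m}(\alpha)$ be a solution in a ball $B$ with centre $(u_0,v_0)$. Since $\partial_\infty E$ spans $\R^{\ell+m}$, we have $d(E)\ge2$, and Lemma~\ref{lem:centre} applies by Theorem~\ref{thm:moments}. If $u_0\ne0$, the reflection in $\{(u-u_0)\cdot u_0=0\}$ fixes $v$ and satisfies $|u|^2-|u^*|^2=4(u-u_0)\cdot u_0$. So $E$ is strictly ordered across this hyperplane, which is impossible. Hence $u_0=0$, and likewise $v_0=0$.

For balls centred at the origin, apply Corollary~\ref{cor:class}(i) with $V=|v|^2-|u|^2$, $\kappa=2(m-\ell)$ and $\tau=(1-\alpha^2)/(1+\alpha^2)$.
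\end{proof}

\section{Catenoids and proof of Theorem~\ref{thm:cat}}\label{sec:cat}

We need three lemmas. The first bounds the opening of a circular $s$-minimal cone, uniformly in $s$.

\begin{lemma}\label{lem:wide}
Let $n\ge3$ and $\beta\ge1/\sqrt n$. Then $\mathcal C\coloneqq\{|x_n|<\beta|x'|\}$ satisfies $\H_{\mathcal C}<0$ on $\partial\mathcal C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $\beta=\tan\phi$. It suffices to consider the point $p=e_1\cos\phi+e_n\sin\phi$, where the outer normal is $\nu=-e_1\sin\phi+e_n\cos\phi$. Write the points of the sphere as $y=p\cos\vartheta+\omega\sin\vartheta$, with $\vartheta\in(0,\pi)$ and $\omega$ in the unit sphere $\s^{n-2}$ of $p^\perp$. Put $\tau\coloneqq\tan(\vartheta/2)$. Since $y_n=\sin\phi\cos\vartheta+(\omega\cdot\nu)\cos\phi\sin\vartheta$, we have $y\in\mathcal C$ if and only if $-\beta/\tau<\omega\cdot\nu<\beta\tau$.

Let $G(a)$ be the proportion of $\s^{n-2}$ on which $|\omega\cdot\nu|<a$. The average of $-f_{\mathcal C}(y)$ over $\omega$ is then
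\[
\gamma(\vartheta)\coloneqq G(\beta\tau)+G(\beta/\tau)-1.
\]
This function is invariant under $\vartheta\mapsto\pi-\vartheta$ and is positive for small $\vartheta$. Integrating first in $\omega$ and then in the radial variable, we find
\begin{equation}\label{eq:Hcone}
\H_{\mathcal C}(p)=-|\s^{n-2}|\int_0^{\pi/2}W(\vartheta)\gamma(\vartheta)\sin^{n-2}\vartheta\,d\vartheta,
\end{equation}
where
\[
W(\vartheta)\coloneqq w(\cos\vartheta)+w(-\cos\vartheta),\qquad w(t)\coloneqq\int_0^\infty\frac{r^{n-1}\,dr}{(1-2rt+r^2)^{(n+s)/2}}.
\]
As $w$ is positive and strictly convex, $W$ is positive and strictly decreasing on $(0,\pi/2]$. On this interval $\tau\le1$.

Suppose that $n\ge4$. The density $G'(a)=c_n(1-a^2)^{(n-4)/2}\chi_{(0,1)}(a)$ is nonincreasing, so $G$ is concave on $[0,\infty)$. Let
\[
m_n\coloneqq\int_0^\infty(1-G)=\frac{\Gamma(\frac{n-1}2)}{\sqrt\pi\,\Gamma(\frac n2)}.
\]
We have $m_4=\frac12$, $m_5=\frac4{3\pi}$ and $m_{n+2}=\frac{n-1}nm_n$. Since $(n+2)(n-1)^2\le n^3$, induction gives $m_n\le1/\sqrt n\le\beta$. By Jensen's inequality,
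\[
2b\,(1-G(b))\le\int_0^{2b}(1-G)\le\beta\qquad\text{for all }b>0.
\]
Hence $1-G(\beta/\tau)\le\tau/2$ and $G(\beta)\ge1/2$. By concavity, $G(\beta\tau)\ge\tau G(\beta)\ge\tau/2$. Thus $\gamma\ge0$, and~\eqref{eq:Hcone} is negative.

Suppose that $n=3$. Then $G(a)=\frac2\pi\arcsin\min\{a,1\}$, so $\gamma$ has the sign of $\beta^2(\tau^2+\tau^{-2})-1$. Hence there is $\vartheta_*\in(0,\pi/2]$ such that $\gamma>0$ on $(0,\vartheta_*)$ and $\gamma<0$ on $(\vartheta_*,\pi/2)$. Since $\mathcal C$ occupies the proportion $\sin\phi\ge\frac12$ of $\s^2$,
\[
\int_0^{\pi/2}W\gamma\sin\vartheta\,d\vartheta>W(\vartheta_*)\int_0^{\pi/2}\gamma\sin\vartheta\,d\vartheta=W(\vartheta_*)(2\sin\phi-1)\ge0.\qedhere
\]
\end{proof}

The next two lemmas adapt the moving plane method of~\cite{CFSW,CFMN} to unbounded sets, in the spirit of Schoen's characterisation of the catenoid~\cite{Sch}.

\begin{lemma}\label{lem:hopf}
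Let $E$ be locally of class $C^3$, with $\H_E=0$ on $\partial E$. Suppose that $E$ is ordered across $\Pi=\{x\cdot e=\mu\}$ and that $f\ne f^*$ on a set of positive measure. Then $E$ is strictly ordered across $\Pi$, and $e$ is not tangent to $\partial E$ at any point of $\partial E\cap\Pi$.
\end{lemma}

\begin{proof}
We may assume that $f\ge f^*$ in $\Pi^+$. For $x\in\Pi^+$ and $p\in\Pi$,
\begin{align*}
\H^\delta(x)-\H^\delta(x^*)&=\int_{\Pi^+}(f-f^*)(y)\big(K_\delta(x-y)-K_\delta(x^*-y)\big)dy,\\
\partial_e\H^\delta(p)&=\int_{\Pi^+}(f-f^*)(y)\,(\partial_eK_\delta)(p-y)\,dy.
\end{align*}
Both integrands are nonnegative, and by Fatou's lemma both integrals have positive lower limits as $\delta\searrow0$. By~\eqref{eq:Hd}, the first identity excludes that $x$ and $x^*$ both lie in $\partial E$.

In view of the second, it remains to show that the tangential derivatives of $\H^\delta$ on $\partial E$ tend to zero. After a rotation, write $E$ locally as $\{x_n<h(x')\}$. At $x=(x',h(x'))$,
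\[
\H^\delta(x)=(\H^\delta-\H_E)(x)=\int_{|z'|<\delta}\int_{t_-}^{t_+}(K-K_\delta)(z',t)\,dt\,dz',\qquad t_\pm\coloneqq\pm\big(h(x'\pm z')-h(x')\big).
\]
Since $h\in C^3$, we have $|\nabla_{x'}t_\pm|\le C|z'|$ and $|t_+-t_-|+|\nabla_{x'}(t_+-t_-)|\le C|z'|^2$. By~\eqref{eq:Kd}, the $x'$-gradient of the inner integral is $O(|z'|^{2-n-s})$. The tangential derivatives are therefore $O(\delta^{1-s})$.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $E$ satisfy the assumptions of Theorem~\ref{thm:cat}, and suppose that for large $r$ the function $\varphi$ is constant or strictly monotone. Then $\varphi$ is eventually increasing. The function $f$ depends only on $(|x'|,|x_n|)$, is nonincreasing in $|x'|$ and is nondecreasing in $|x_n|$. Moreover, $E$ is strictly ordered across $\{x\cdot e=\mu\}$ whenever $\mu>0$ and either $e=\pm e_n$ or $e\perp e_n$.
\end{lemma}

\begin{proof}
The function $|x_n|$ has no maximum on $\overline E$, since $\H_E>0$ at a maximum point. As $\overline E\cap\{|x'|\le r\}$ is compact for every $r$, it follows that $\varphi$ is eventually strictly increasing. It also follows that there is $R$, with $\varphi$ strictly increasing on $[R,\infty)$, such that
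\begin{equation}\label{eq:Z}
E\setminus Z=\{|x'|>R,\ |x_n|<\varphi(|x'|)\},\qquad\text{where }Z\coloneqq\{|x'|\le R,\ |x_n|\le\varphi(R)\}.
\end{equation}

Let $D\coloneqq E$ if $e=\pm e_n$, and $D\coloneqq\overline E^c$ if $e\perp e_n$. Let $\Lambda$ be the set of $\mu>0$ such that, for $\Pi=\{x\cdot e=\mu\}$,
\begin{equation}\label{eq:refl}
x\in D\cap\Pi^+\quad\Longrightarrow\quad x^*\in\overline D.
\end{equation}
By~\eqref{eq:Z}, this implication holds for every $\mu>0$ on each line parallel to $e$ that misses $Z$. On the other lines parallel to $e$, all points of $D$ lie in $Z$. So~\eqref{eq:refl} can fail only at points $x\in Z$, and $\Lambda$ contains all large $\mu$. Clearly $\Lambda$ is closed in $(0,\infty)$.

Let $\mu\in\Lambda$. By~\eqref{eq:Z}, an open set of lines parallel to $e$ meet $D$ in nonempty bounded intervals centred on $\{x\cdot e=0\}$. Hence $f\ne f^*$ on a set of positive measure, and Lemma~\ref{lem:hopf} applies. Together with~\eqref{eq:refl}, it gives
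\begin{equation}\label{eq:strict}
x^*\in D\ \text{ for all }x\in\overline D\cap\Pi^+,\qquad\nu_D\cdot e>0\ \text{ on }\partial D\cap\Pi.
\end{equation}
Suppose that~\eqref{eq:refl} fails for a sequence $\mu_j\to\mu$, at points $x_j\in D\cap Z$. Along a subsequence, $x_j\to x\in\overline D$, with $x\cdot e\ge\mu$ and $x^*\notin D$. By~\eqref{eq:strict}, $x\in\partial D\cap\Pi$ and $\nu_D(x)\cdot e>0$. But then a short displacement in the direction $-e$ keeps the points of $D$ near $x$ inside $D$, contrary to the choice of $x_j$.

Thus $\Lambda$ is also open, so $\Lambda=(0,\infty)$, and strict ordering holds for all $\mu>0$. Letting $\mu\searrow0$ for $e$ and $-e$, we see that $E$ is symmetric about $e^\perp$. These reflections generate $O(n-1)\times O(1)$. The monotonicity of $f$ follows from~\eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Suppose that $E$ is a free boundary $s$-minimal surface in a ball $B$. We use the expansion~\eqref{eq:exp} with $\Omega=B$.

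\emph{Step 1: the ends are monotone.} For large $|x|$ we have $\A_{E,B}(x)=|x|^{-n-s}U(x/|x|^2)$, where
\[
U(\xi)\coloneqq\int_Bf(y)\big(1-2\xi\cdot y+|\xi|^2|y|^2\big)^{-(n+s)/2}dy
\]
is real analytic near $0$. Since some $P_j$ is nonzero, there is a unit vector $e\perp e_n$ such that $U$ does not vanish identically near $0$ in the plane spanned by $e$ and $e_n$. By Puiseux's theorem, the zeros of $U$ in this plane form, near $0$, finitely many arcs $t\mapsto\xi(t)$, $t\in[0,\varepsilon)$. These arcs are analytic at $t=0$ and disjoint except for $\xi(0)=0$.

By~\eqref{eq:A} and connectedness, the curve $re+\varphi(r)e_n$ is parametrised for large $r$ by $\xi(t)/|\xi(t)|^2$, for one of these arcs. Its two coordinates are meromorphic in $t$, so each is constant or strictly monotone for small $t>0$. Hence Lemma~\ref{lem:moving} applies.

\emph{Step 2: the ball is centred at the origin.} As $\partial E$ is unbounded, $P_0=\int_Bf=0$. Let $v\coloneqq\int_Bf(y)\,y\,dy$. For large $x\in\partial E$, subtracting the equations~\eqref{eq:A} at $x$ and $-x$ and using~\eqref{eq:exp} and~\eqref{eq:P12}, we get $v\cdot x=O(1/|x|)$. By the symmetries of $E$, this means that $|v'|r+|v_n|\varphi(r)=O(1/r)$. Since $\varphi$ is positive and eventually increasing, $v=0$. Lemmas~\ref{lem:centre} and~\ref{lem:moving} now show that $B$ is centred at the origin. We rescale so that $B=B_1$.

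\emph{Step 3: the second moments.} Put $a\coloneqq\int_Bf\,y_n^2$ and $b\coloneqq\int_Bf\,|y'|^2$, and consider
\begin{align*}
I_1&\coloneqq\int_Bf\,\big((n-1)(1-y_n^2)-(n+1)|y'|^2\big)=-(n-1)a-(n+1)b,\\
I_2&\coloneqq\int_Bf\,\big(3y_n^2-(1-|y'|^2)\big)=3a+b.
\end{align*}
On each horizontal slice of $B$, the weight in $I_1$ has mean zero and is strictly decreasing in $|y'|$, while $f$ is nonincreasing in $|y'|$. By Chebyshev's integral inequality, $I_1\ge0$, with equality only if $f$ is constant on almost every slice. The same argument on vertical chords gives $I_2\ge0$, with equality only if $f$ is constant on almost every chord. As $f$ is not constant in $B$, we have $I_1+I_2>0$.

Writing $t=\theta_n^2$, the symmetries of $f$ and~\eqref{eq:P12} give
\[
\frac{2P_2(\theta)}{n+s}=(Nt-1)\,a+\Big(\frac{N(1-t)}{n-1}-1\Big)b=\frac N2\Big(I_2\,(t-t_1)+\frac{I_1}{n-1}\,(t-t_2)\Big),
\]
where
\[
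t_1\coloneqq\frac{N+2}{N(n+2)},\qquad t_2\coloneqq1-(n-1)t_1.
\]
Since $n<N<2n+2$, we have $\frac1{n+1}<t_1<\frac1n<t_2<1$. Therefore $P_2\not\equiv0$, and its zero set on the sphere is $\{\theta_n^2=t_0\}$ for some $t_0\in[t_1,t_2]$. By~\eqref{eq:infty} with $m=2$,
\begin{equation}\label{eq:slope}
\lim_{r\to\infty}\frac{\varphi(r)}r=\beta\coloneqq\sqrt{\frac{t_0}{1-t_0}}>\frac1{\sqrt n}.
\end{equation}

\emph{Step 4: blow-down.} Let $\mathcal C$ be the cone of Lemma~\ref{lem:wide} for this $\beta$, and let $E_j\coloneqq E/j$. By~\eqref{eq:slope}, $\chi_{E_j}\to\chi_{\mathcal C}$ a.e., and $\partial E_j\to\partial\mathcal C$ locally in the Hausdorff sense. Fix $p\in\partial\mathcal C\setminus\{0\}$ and a ball $D=B_\varepsilon(z)\subset\mathcal C$ with $\overline D\cap\partial\mathcal C=\{p\}$.

For large $j$, let $D_j$ be the largest ball centred at $z$ and contained in $E_j$, and let $p_j\in\partial D_j\cap\partial E_j$. Then the radii of $D_j$ tend to $\varepsilon$, $p_j\to p$, and
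\[
0=\H_{E_j}(p_j)=\H_{D_j}(p_j)-2\int_{E_j\setminus D_j}K(p_j-y)\,dy.
\]
By Fatou's lemma,
\[
0\le\H_D(p)-2\int_{\mathcal C\setminus D}K(p-y)\,dy=\H_{\mathcal C}(p),
\]
which contradicts Lemma~\ref{lem:wide}.
\end{proof}

\end{document}
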